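\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\hh}{\widehat{h}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Kasner-like regions from a barrier for the lapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lott showed that near a type-I crushing singularity, the volume density along
one worldline can force the nearby geometry to be Kasner-like or of Milne type.
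We give a shorter proof of his theorems, based on an elementary estimate for
the lapse on a single slice. The proof also gives a bound on the amount of
logarithmic time during which the geometry is not Kasner-like.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short common proof of the three main theorems of Lott's paper
\cite{Lott21}. Subsection \ref{scenario} recalls the problem and Subsection
\ref{techniques} describes the original proof. Subsection \ref{objectives}
explains what is simplified here. The statements are in Subsection
\ref{results}.

\subsection{Scenario} \label{scenario}

Belinskii, Khalatnikov and Lifshitz \cite{BKL} predicted that an observer who
approaches a generic vacuum singularity sees a succession of Kasner geometries.
In the homogeneous case there are rigorous results in this direction, such as
\cite{Ringstrom}. Lott \cite{Lott20,Lott21} found conditions for Kasner-like
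behavior that involve no symmetry. He works with a foliation of constant mean
curvature (CMC), which exists near any crushing singularity \cite{Gerhardt}, and
assumes a scale-invariant curvature bound. His conditions concern the decay of
the spatial volume density in the Hubble time $t$, along a single normal
worldline. With $n$ space dimensions, decay like $t^n$ leads to Milne geometry.
Decay like $t$, together with an upper bound on the spatial scalar curvature,
leads to Kasner-like geometry.

\subsection{Techniques} \label{techniques}

The argument of \cite{Lott21} starts from two earlier ingredients. One is the
evolution of the volume density, which underlies the monotonicity results of
Fischer--Moncrief \cite{FM}, Anderson \cite{Anderson} and Lott \cite{Lott20}.
The other is the compactness theorem for CMC flows
\cite{Anderson,Lott18,Lott20}. We use both.

The remaining work in \cite{Lott21} takes place on a blowup limit, which has
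limited regularity and may live on an \'etale groupoid. The limiting lapse is
first determined along the base worldline. The sign of the scalar curvature is
carried to the limit by weak convergence. Elliptic regularity then improves the
lapse enough for the strong maximum principle to determine it everywhere. The
theorem on Kasner-like time intervals takes two more compactness arguments, one
of which shows that a deviation of the lapse persists for a definite time.

\subsection{Objectives} \label{objectives}

Our aim is to do the analysis before taking a limit. On each smooth slice, an
exponential barrier shows that the derivative of a normalized volume density at
the basepoint controls the lapse at some point of every nearby ball
(Proposition \ref{slice}). The constants depend on the geometry only through a
lower Ricci bound, so collapse plays no role. Uniform convergence then shows that
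the limiting lapse is constant, and a constant lapse identifies the model.

As a result we need no elliptic regularity or maximum principle on the limit,
and no sign condition has to be carried there. We also need no persistence
lemma, because smallness of a time integral is enough. All three theorems
follow by looking at the increments of a nondecreasing function of one variable.
The only geometric theorems quoted are Laplacian comparison and the compactness
theorem. The latter is applied once, to supply the limits that the statements
refer to.

The tools themselves are old. The barrier is E.~Hopf's, used in the manner of
Calabi \cite{Calabi}; compare the quantitative maximum principle of
Abresch--Gromoll \cite{AG}. Counting bad scales by the increments of a monotone
quantity is familiar from Cheeger--Naber \cite{CN}.

\subsection{Main results} \label{results}

Let $g=-L^2dt^2+h(t)$ be a smooth vacuum metric on $(0,t_0]\times X$, with $X$
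a connected $n$-manifold, not necessarily compact. Write $K$, $H$ and $R$ for the
second fundamental form, mean curvature and scalar curvature of the slices. We
assume that $H=-n/t$ and call $\E=(L,h,K)$ a CMC Einstein flow. As in
\cite[Section 2]{Lott21}, the slices are complete, and $L$ and the spatial
curvature are bounded on compact time intervals. Let $|\Rm|_T$ be the Euclidean
norm of the components of the curvature of $g$, in an orthonormal frame that
contains the unit normal to the slices.

\begin{definition}
The flow $\E$ is type-I if $|\Rm|_T\le Ct^{-2}$ for some constant $C$. Put
\begin{equation} \label{eta}
\eta(t)=\frac1n\,\sup_{y\in X}\max\{t^2R(t,y),0\}.
\end{equation}
The spatial scalar curvature is asymptotically nonpositive if $\eta(t)\to0$ as
$t\to0$.
\end{definition}

Fix $x\in X$ and put
\[
v(t)=\frac{\dvol_{h(t)}(x)}{\dvol_{h(t_0)}(x)}.
\]
For $s>0$, the rescaled flow $\E_s$ is pointed at $x$ and is given by
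\[
L_s(u)=L(su),\qquad h_s(u)=s^{-2}h(su),\qquad K_s(u)=s^{-1}K(su).
\]

There are two classes of pointed model flows, both defined for
$u\in(0,\infty)$. The Milne class $\MM$ consists of the cones $-du^2+u^2h_1$ with
$\Ric(h_1)=-(n-1)h_1$. The Kasner-like class $\KK$ consists of the type-I CMC
Einstein flows with $L=\frac1n$, $R=0$ and $|K|^2=H^2$. As in \cite{Lott21}, we
make no noncollapsing assumption and allow the models to live on \'etale
groupoids. If $\E$ is noncollapsing at $x$ then models on manifolds suffice.

We say that $\E_s$ \emph{approaches} a class as $s\to0$ if every sequence
$s_i\to0$ has a subsequence along which $\E_{s_i}$ converges to a member of the
class. Convergence always means convergence in both the pointed weak
$W^{2,p}$-topology and the pointed $C^{1,\alpha}$-topology, for all
$p\in[1,\infty)$ and $\alpha\in(0,1)$; see Subsection \ref{limits}.

\begin{theorem} \label{milne}
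If $\E$ is type-I and $v(t)=O(t^n)$ as $t\to0$, then $\E_s$ approaches $\MM$ as
$s\to0$.
\end{theorem}

\begin{theorem} \label{kasner}
Let $\E$ be type-I. Assume that $R(t,\cdot)\le\widehat R(t)$ for a function
$\widehat R\ge0$ with $\int_0^{t_0}t^2\widehat R(t)\frac{dt}t<\infty$, and that
$v(t)\ge c\,t/t_0$ on $(0,t_0]$ for some $c>0$. Then $\E_s$ approaches $\KK$ as
$s\to0$.
\end{theorem}

\begin{theorem} \label{intervals}
Let $\E$ be type-I and let $\epsilon>0$. Let $S_\epsilon$ consist of those
$\tau\ge0$ for which $\E_{t_0e^{-\tau}}$ is not $\epsilon$-close to $\KK$ in the
pointed $C^{1,\alpha}$-topology. Let $F(N)$ count the $k\in\{0,\dots,N-1\}$ for
which $[k,k+1]$ meets $S_\epsilon$. Then there is a constant $C_\epsilon$,
independent of $N$, such that
\begin{equation} \label{count}
F(N)\le C_\epsilon\left(1+\log\frac{e^{-N}}{v(t_0e^{-N})}
+2\int_{t_0e^{-N}}^{t_0}\eta(t)\,\frac{dt}t\right).
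\end{equation}
If, in addition, the spatial scalar curvature is asymptotically nonpositive and
there is no $\beta>0$ with $v(t)=O(t^{1+\beta})$ as $t\to0$, then
\begin{equation} \label{density}
\liminf_{N\to\infty}\frac{F(N)}N=0.
\end{equation}
\end{theorem}

These are the three main theorems of \cite{Lott21}, with two additions that
come from the proof. Lott's version of Theorem \ref{kasner} also assumes
asymptotically nonpositive spatial scalar curvature, and his version of Theorem
\ref{intervals} has (\ref{density}) but not (\ref{count}).

Section \ref{flows} collects the background, Section \ref{asymptotic} contains
the proofs and Section \ref{examples} illustrates (\ref{count}).

\section{CMC Einstein flows} \label{flows}

In this section we record the equations and the two quoted theorems.

\subsection{CMC spacetimes}

The vacuum equations consist of the constraints $R=|K|^2-H^2$ and
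$\operatorname{div}K=dH$, and the evolution equations
\begin{equation} \label{evolution}
\partial_th_{ij}=-2LK_{ij},\qquad
\partial_tK_{ij}=L\left(HK_{ij}-2K_{ik}K^k_{\ j}+R_{ij}\right)-L_{;ij}.
\end{equation}
Taking traces gives $\partial_t\dvol_h=-LH\dvol_h$ and
$\partial_tH=L|K|^2-\triangle_hL$. Put $\hh(t)=t^{-2}h(t)$ and let $K^0$ be the
traceless part of $K$. Since $H=-n/t$, we obtain
\begin{equation} \label{volume}
t\,\frac{d}{dt}\log v(t)=nL(t,x)
\end{equation}
and
\begin{equation} \label{lapse}
\triangle_{\hh}L=t^2|K|^2L-n,\qquad\text{where}\qquad
t^2|K|^2=n+t^2|K^0|^2=n^2+t^2R.
\end{equation}
Here $R$ and the norms of tensors refer to $h$.

By the Gauss equation, $R_{ij}$ differs from $K_{ik}K^k_{\ j}-HK_{ij}$ by a
spatial trace of the curvature of $g$. Each eigenvalue $k$ of $K$ satisfies
$k^2-Hk\ge-H^2/4$. Hence on every slice of a type-I flow,
\begin{equation} \label{ricci}
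\Ric(\hh)\ge-\kappa\,\hh,\qquad \kappa=\frac{n^2}4+nC.
\end{equation}

\subsection{Laplacian comparison} \label{comparison}

Let $\rho$ be the distance from a point $y$ in a complete connected Riemannian
$n$-manifold with $\Ric\ge-\kappa$. There is a constant $b=b(n,\kappa)\ge n$ such
that, away from $y$,
\begin{equation} \label{calabi}
|\nabla\rho|=1,\qquad\triangle\rho\le b\,(1+\rho^{-1})
\end{equation}
in the barrier sense \cite{Calabi}, \cite[Section 7.1]{Petersen}. That is, near
each $z\ne y$ there is a smooth function $\widetilde\rho\ge\rho$ that equals
$\rho$ at $z$ and satisfies (\ref{calabi}) at $z$. Suppose that $w+\chi(\rho)$
has a minimum at $z$, with $w$ and $\chi$ smooth and $\chi$ nondecreasing. Then
$w+\chi(\widetilde\rho)$ has a local minimum at $z$. At such a point we may
therefore compute as though $\rho$ were smooth.

\subsection{Rescaling limits} \label{limits}

We use the notions of convergence in \cite[Subsections 2.2 and 3.4]{Lott21}.
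Pointed convergence of flows means convergence on compact subsets of the limit
spacetime, after pulling back by time-independent pointed diffeomorphisms. The
fields $L$ and $h$ converge in $C^{1,\alpha}$ and weakly in $W^{2,p}$, and $K$
converges with one derivative fewer. Two pointed flows are $\epsilon$-close if,
after such a pullback, their metrics are $\epsilon$-close in $C^{1,\alpha}$ on
the product of $(\epsilon,\epsilon^{-1})$ with the time-one ball of radius
$\epsilon^{-1}$ about the basepoint. The terms of a convergent sequence are
eventually $\epsilon$-close to its limit. For the groupoid versions of these
notions, see \cite[Section 5]{Lott07} and \cite[Subsection 3.1]{Lott18}.

\begin{proposition}[Anderson, Lott] \label{compactness}
Let $\E$ be type-I and let $s_i\to0$. Then a subsequence of $\E_{s_i}$ converges
to a $W^{2,p}$-regular CMC Einstein flow
$\E^\infty=(L^\infty,h^\infty,K^\infty)$ with complete slices, defined for
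$u\in(0,\infty)$, on a pointed $n$-dimensional \'etale groupoid. If $\E$ is
noncollapsing at $x$, meaning that $\inf_t t^{-n}\vol B_{h(t)}(x,t)>0$, then the
limit is a flow on a manifold.
\end{proposition}

This compactness theorem goes back to \cite{Anderson}. The manifold case is
\cite[Proposition 11]{Lott20}. Groupoid limits are constructed in
\cite[Subsection 3.1]{Lott18}. They are applied there with $s_i\to\infty$, but
the bounds on a compact $u$-interval, namely $H=-n/u$ and $|\Rm|_T\le Cu^{-2}$,
are the same for $s_i\to0$. The theorem makes no reference to $v$, to the sign of
$R$ or to the model classes.

Let $X^\infty$ be the limit manifold, or the unit space of the limit groupoid.
In either case, pointed convergence has the following local consequence.
\begin{itemize}
\item[$(*)$] Fix $u>0$, a point $z\in X^\infty$ and a small neighborhood $U$ of
$z$. For large $i$ there are local diffeomorphisms $\psi_i:U\to X$ such that
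$\psi_i^*L_{s_i}(u)\to L^\infty(u)$ and $\psi_i^*h_{s_i}(u)\to h^\infty(u)$
uniformly on $U$, and the $h_{s_i}(u)$-distance from $x$ to $\psi_i(z)$ is
bounded independently of $i$.
\end{itemize}

\section{Asymptotic geometry} \label{asymptotic}

In this section $\E$ is a type-I flow. We first estimate the lapse on one slice,
then give a criterion for a limit to be a model, and then deduce the three
theorems. An index $a\in\{1,n\}$ records the expected rate $t^a$ of volume decay.

\subsection{A barrier for the lapse}

\begin{lemma} \label{barrier}
Let $w$ be a smooth bounded function on a complete connected Riemannian
$n$-manifold with $\Ric\ge-\kappa$. Suppose that $\triangle w\le qw$ for a
constant $q>0$. Then $w\ge0$. Moreover, for each $r>0$ there is a constant
$\lambda=\lambda(n,\kappa,q,r)$ such that for all points $x$ and $y$,
\[
\inf_{B(y,r)}w\le e^{\lambda d(x,y)}\,w(x).
\]
\end{lemma}

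\begin{proof}
Put $\rho=d(y,\cdot)$. The first claim is a case of the Omori--Yau maximum
principle \cite{Yau}, and we include the argument. By (\ref{calabi}),
\[
\triangle\rho^2\le2+2b(1+\rho)\le q\rho^2+B
\]
for a constant $B$. This also holds at $y$, where $\rho^2$ is smooth with
Laplacian $2n$. For $\delta>0$ the function $f=w+\delta\rho^2$ attains its
minimum, and there $0\le\triangle f\le qf+\delta B$. Thus $f\ge-\delta B/q$
everywhere. Letting $\delta\to0$ gives $w\ge0$.

For the second claim, put
\[
\mu=\inf_{B(y,r)}w,\qquad\lambda=b(1+r^{-1})+\sqrt q,\qquad
f=w-\mu e^{-\lambda\rho}.
\]
It suffices to show that $f\ge0$. We have $f\ge0$ on $B(y,r)$ and
$f\ge-\mu e^{-\lambda\rho}$ everywhere. So if $f$ is negative somewhere, it
attains a negative minimum at a point with $\rho\ge r$. At that point
\[
0\le\triangle f\le qw-\lambda\left(\lambda-b(1+r^{-1})\right)\mu e^{-\lambda\rho}
\le qf<0,
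\]
which is impossible.
\end{proof}

With $\eta$ as in (\ref{eta}), define
\[
w_n=n-nL,\qquad w_1=nL-1+2\eta.
\]

\begin{proposition} \label{slice}
Let $a\in\{1,n\}$. Then $w_a\ge|nL-a|$. For each $r>0$ there is a constant
$\lambda$ such that for all $t\in(0,t_0]$ and $y\in X$,
\begin{equation} \label{key}
\inf_{B(y,r)}|nL(t,\cdot)-a|\le e^{\lambda d(x,y)}\,w_a(t,x),
\end{equation}
where the ball and the distance are those of $\hh(t)$.
\end{proposition}

\begin{proof}
By (\ref{ricci}), Lemma \ref{barrier} applies on $(X,\hh(t))$ with $\kappa$
independent of $t$. Equation (\ref{lapse}) gives
\[
\triangle_{\hh}w_n=nw_n-nLt^2|K^0|^2\le nw_n.
\]
Hence $w_n\ge0$, which says that $L\le1$ and $w_n=|nL-n|$. Using $0\le L\le1$ in
(\ref{lapse}), we next get
\[
\triangle_{\hh}(nL-1+\eta)=n^2(nL-1)+nLt^2R\le n^2(nL-1+\eta).
\]
Hence $nL-1+\eta\ge0$. Together with $\eta\ge0$, this gives $w_1\ge|nL-1|$. The
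two displays also show that $\triangle_{\hh}w_a\le n^2w_a$ for both values of
$a$. Now (\ref{key}) follows from the second claim of Lemma \ref{barrier}.
\end{proof}

\subsection{Limits with constant lapse}

The function $\eta$ is locally bounded and lower semicontinuous, so for
$\tau\ge0$ we can define
\[
\Phi_a(\tau)=\int_0^\tau w_a(t_0e^{-\sigma},x)\,d\sigma.
\]
Since $w_a\ge0$, the function $\Phi_a$ is nondecreasing. Integrating
(\ref{volume}) gives
\begin{equation} \label{Phi}
\Phi_n(\tau)=\log\frac{v(t_0e^{-\tau})}{e^{-n\tau}},\qquad
\Phi_1(\tau)=\log\frac{e^{-\tau}}{v(t_0e^{-\tau})}
+2\int_{t_0e^{-\tau}}^{t_0}\eta(t)\,\frac{dt}t.
\end{equation}
Thus $\Phi_n$ is the logarithm of the normalized volume density of \cite{FM}.
The function $\Phi_1$ comes in the same way from the quantity in \cite{Lott20},
with a correction that makes it monotone for either sign of $R$.

\begin{proposition} \label{criterion}
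Let $\tau_i\to\infty$ and put $s_i=t_0e^{-\tau_i}$. Suppose that
\begin{equation} \label{increments}
\lim_{i\to\infty}\big(\Phi_a(\tau_i+A)-\Phi_a(\tau_i-A)\big)=0
\qquad\text{for every }A>0.
\end{equation}
Then a subsequence of $\E_{s_i}$ converges to a member of $\KK$ if $a=1$, and to
a member of $\MM$ if $a=n$.
\end{proposition}

\begin{proof}
Condition (\ref{increments}) says that the nonnegative functions
$u\mapsto w_a(s_iu,x)$ tend to zero in $L^1_{loc}(0,\infty)$. Pass to a
subsequence along which they tend to zero for almost every $u$, and along which
$\E_{s_i}$ converges to a flow $\E^\infty$ as in Proposition \ref{compactness}.

Fix $u$ with $w_a(s_iu,x)\to0$, and take $z$, $U$ and $\psi_i$ as in $(*)$.
Measure distances in $X$ with $\hh(s_iu)=u^{-2}h_{s_i}(u)$. The pullbacks of these
metrics converge uniformly on $U$. Hence there is some $r>0$ such that, for large
$i$, every path from $\psi_i(z)$ of length less than $r$ lifts to $U$. In
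particular $\psi_i(U)\supset B(\psi_i(z),r)$, and (\ref{key}) gives
\[
\inf_U|nL^\infty(u,\cdot)-a|\le
\limsup_{i\to\infty}e^{\lambda d(x,\psi_i(z))}\,w_a(s_iu,x)=0.
\]
Since $U$ can be taken arbitrarily small, $nL^\infty(u,z)=a$. This holds for all
$z$ and almost all $u$, so $L^\infty\equiv a/n$ by continuity.

The limit is an Einstein flow with $H=-n/u$, so it satisfies (\ref{lapse}). As
its lapse is constant, that equation reads $u^2|K^\infty|^2=n^2/a$.

If $a=1$, this says that $|K^\infty|^2=H^2$ and $R^\infty=0$. The type-I bound is
scale-invariant and is preserved under weak limits. Hence $\E^\infty\in\KK$.

If $a=n$, it says that $(K^\infty)^0=0$, so $K^\infty=-h^\infty/u$. The first
equation in (\ref{evolution}) gives $h^\infty(u)=u^2h_1$ for a fixed metric
$h_1$. The second becomes $-h_1=(n-2)h_1+\Ric(h_1)$. Hence $\E^\infty\in\MM$.
\end{proof}

\subsection{Milne and Kasner-like asymptotics}

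\begin{proof}[Proof of Theorems \ref{milne} and \ref{kasner}]
By (\ref{Phi}), the hypothesis of Theorem \ref{milne} makes $\Phi_n$ bounded.
The hypotheses of Theorem \ref{kasner} make $\Phi_1$ bounded, since
$n\eta(t)\le t^2\widehat R(t)$. A bounded nondecreasing function has a limit at
infinity, so (\ref{increments}) holds for every sequence $\tau_i\to\infty$. Both
theorems now follow from Proposition \ref{criterion}.
\end{proof}

\subsection{Kasner-like time intervals}

\begin{proof}[Proof of Theorem \ref{intervals}]
There is an integer $m\ge1$ such that
\begin{equation} \label{gap}
\Phi_1(\tau+m)-\Phi_1(\tau-m)\ge\frac1m
\qquad\text{for all }\tau\in S_\epsilon\text{ with }\tau\ge m.
\end{equation}
Otherwise, choose a counterexample $\tau_m$ for each $m$. Since $\Phi_1$ is
nondecreasing, the sequence $\tau_m$ satisfies (\ref{increments}). By Proposition
\ref{criterion}, some $\E_{t_0e^{-\tau_m}}$ is then $\epsilon$-close to $\KK$,
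contrary to $\tau_m\in S_\epsilon$.

Suppose that $m\le k\le N-m-1$ and that $[k,k+1]$ meets $S_\epsilon$. By
(\ref{gap}), $\Phi_1$ increases by at least $1/m$ on the interval
$[k-m,k+m+1)$. There are at least $F(N)-2m$ such $k$. The corresponding intervals
lie in $[0,N]$ and cover each point at most $2m+1$ times. Adding the increments
gives
\[
F(N)\le2m+m(2m+1)\,\Phi_1(N).
\]
In view of (\ref{Phi}), this proves (\ref{count}).

Now make the additional assumptions. Since $\eta(t)\to0$, the integral in
(\ref{Phi}) is $o(\tau)$. For each $\beta>0$ there are arbitrarily large $\tau$
with $v(t_0e^{-\tau})\ge e^{-(1+\beta)\tau}$, and for these $\tau$,
\[
\Phi_1(\lfloor\tau\rfloor)\le\Phi_1(\tau)\le\beta\tau+o(\tau).
\]
Hence $\liminf_{N\to\infty}\Phi_1(N)/N=0$, and (\ref{density}) follows.
\end{proof}

\section{Examples} \label{examples}

Spacetimes that satisfy the hypotheses of the three theorems, including
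Mixmaster spacetimes, can be found in \cite[Section 4]{Lott21}. We consider
(\ref{count}) in two situations mentioned in that paper.

\begin{example}
Take the product of a Milne cone of spatial dimension $k\ge2$ with a flat torus
of dimension $n-k$. In Hubble time $L=k/n$ and $R<0$, so
$\Phi_1(\tau)=(k-1)\tau$. The lapse stays away from $1/n$, so $F(N)=N$ for small
$\epsilon$. Here the two sides of (\ref{count}) grow at the same rate.
\end{example}

\begin{example}
Suppose that a type-I flow has $R\le0$, and that $v(t)\ge c\,t/\log(1/t)$ for
some $c>0$ and all small $t$. Then $\Phi_1(N)\le\log N+O(1)$. In this case
(\ref{count}) sharpens (\ref{density}) to $F(N)=O(\log N)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AG} U. Abresch and D. Gromoll, On complete manifolds with nonnegative
Ricci curvature, J. Amer. Math. Soc. 3 (1990), 355--374.

\bibitem{Anderson} M. Anderson, On long-time evolution in general relativity and
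geometrization of 3-manifolds, Comm. Math. Phys. 222 (2001), 533--567.

\bibitem{BKL} V. Belinskii, I. Khalatnikov and E. Lifshitz, Oscillatory approach
to a singular point in the relativistic cosmology, Adv. Phys. 19 (1970),
525--573.

\bibitem{Calabi} E. Calabi, An extension of E. Hopf's maximum principle with an
application to Riemannian geometry, Duke Math. J. 25 (1958), 45--56.

\bibitem{CN} J. Cheeger and A. Naber, Lower bounds on Ricci curvature and
quantitative behavior of singular sets, Invent. Math. 191 (2013), 321--339.

\bibitem{FM} A. Fischer and V. Moncrief, Hamiltonian reduction and perturbations
of continuously self-similar $(n+1)$-dimensional Einstein vacuum spacetimes,
Class. Quantum Grav. 19 (2002), 5557--5589.

\bibitem{Gerhardt} C. Gerhardt, $H$-surfaces in Lorentzian manifolds, Comm. Math.
Phys. 89 (1983), 523--553.

\bibitem{Lott07} J. Lott, On the long-time behavior of type-III Ricci flow
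solutions, Math. Ann. 339 (2007), 627--666.

\bibitem{Lott18} J. Lott, Collapsing in the Einstein flow, Ann. Henri Poincar\'e
19 (2018), 2245--2296.

\bibitem{Lott20} J. Lott, On the initial geometry of a vacuum cosmological
spacetime, Class. Quantum Grav. 37 (2020), 085017.

\bibitem{Lott21} J. Lott, Kasner-like regions near crushing singularities, Class.
Quantum Grav. 38 (2021), 055005; arXiv:2008.02674.

\bibitem{Petersen} P. Petersen, Riemannian Geometry, third edition, Graduate
Texts in Mathematics 171, Springer, 2016.

\bibitem{Ringstrom} H. Ringstr\"om, The Bianchi IX attractor, Ann. Henri
Poincar\'e 2 (2001), 405--500.

\bibitem{Yau} S.-T. Yau, Harmonic functions on complete Riemannian manifolds,
Comm. Pure Appl. Math. 28 (1975), 201--228.

\end{thebibliography}

\end{document}
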